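# A Short Proof and a Correction of the Feedback–DoF Tradeoff in Multi-Antenna Coded Caching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lampiris, Bazco-Nogueras and Elia state that the $L$-antenna broadcast channel with $K$ users, cumulative cache size $t$ and feedback cost $C$ has optimal one-shot linear Degrees-of-Freedom (DoF) $t+\min(L,C)$ under uncoded placement. We weight each delivered packet by the reciprocal of the number of users that lack it. This reduces both achievability and converse to the study of one transmission, and gives a short proof that $t+\min(L,C)$ is always achievable and is optimal when $C\ge L$. For $C<L$, the same proof gives optimality among schemes that place fewer than $C$ nulls per packet, and among schemes that combine only equally replicated packets. Some restriction is necessary, because the unrestricted statement is false. We give explicit counterexamples and find the true optimum with $C$ feedback users, whose integer part is $t+\min(L,C)$.

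## I. Introduction

Coded caching, introduced by Maddah-Ali and Niesen [1], uses content stored at the receivers to serve several requests at once. If each of $K$ users stores a fraction $\gamma$ of the library and $t\triangleq K\gamma$ is an integer, one antenna suffices for delivery time $(K-t)/(1+t)$, that is, for DoF $1+t$. This is optimal under uncoded placement [2], [3].

### A. Multi-antenna channels and feedback

With $L$ antennas the achievable DoF becomes $L+t$ [4], [5], which was shown in [5] to be within a factor of 2 of the one-shot linear optimum. Those schemes need channel state information at the transmitter (CSIT) from all $L+t$ served users. The main theorem of Lampiris, Bazco-Nogueras and Elia [6, Theorem 1] states that, at feedback cost $C\ge1$, the optimal one-shot linear DoF under uncoded placement is

$$
t+\min(L,C). \tag{1}
$$

The users that provide feedback may change between transmissions. The different problem in which they form a fixed set is studied in [7].

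### B. State of the art

The scheme in [6] sends $L$ XORs of $t/L+1$ subfiles each. It requires $L$ to divide $t$, splits each file three times, and verifies complete delivery by a case analysis. The converse passes through a virtual interference channel, an integer program and a two-variable convex envelope.

The simplest scheme we know is that of Lampiris and Elia [8, Appendix D], also used in [9]. It sends one XOR and $L-1$ uncoded subfiles, and needs no divisibility. It still begins with an indexed subpacketization, which the schedule must then exhaust.

The shortest converse we know is the double count of Yang, Wan, Cheng and Caire [10, Appendix A]. It concerns placement delivery arrays, in which all files are cached alike, one schedule serves all demands, and feedback is unlimited.

### C. Summary of contributions

1. **One identity for both directions.** With our weights, all deliveries of a packet together have weight one. This identity turns a single transmission into a complete scheme, with no subfile indices or binomial counts. It also gives the converse, for arbitrary uncoded placements and schedules, by one use of Jensen's inequality in one variable.
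2. **A correction.** Statement (1) cannot be proved in full, since it is false for $C<L$. Theorem 1 proves its achievability for all parameters, its optimality for $C\ge L$, and its optimality for $C<L$ under either of two restrictions. Theorem 2 uses the same lemmas to find the optimum without these restrictions.

Several ingredients are known. The transmission in (5) is that of [8]. Lemma 1 is the usual zero-forcing count [5], [6], [10]. Averaging over demands and then using convexity follows [2], [3], [6], and symmetrization over users is standard (see, e.g., [11]). To our knowledge, the reduction by weights, the counterexamples and Theorem 2 are new. No proof below relies on an outside result.

### D. Notation

We write $[n]=\{1,\dots,n\}$, $[0]=\emptyset$ and $\ell\triangleq\min(L,C)$. Numbered references to [6] are to its arXiv version.

## II. System Model

We use the model of [6, Sections II and VI-A]. An $L$-antenna transmitter holds $N\ge K$ files of $F$ packets each, where $F$ may be chosen freely. Each of $K$ single-antenna users caches at most $\gamma NF$ packets. The cumulative cache size $t=K\gamma$ is an integer with $0\le t<K$.

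User $k$ receives $\mathbf h_k^\dagger\mathbf x$ plus noise, at high signal-to-noise ratio. The channel law is continuous and non-degenerate, meaning that $(\mathbf h_1,\dots,\mathbf h_K)$ has a density. Statements about channels hold almost surely.

The users request distinct files. Delivery is scheduled in *blocks*, and each packet that a user requests and lacks is sent to it in exactly one block. A block has a set $\kappa$ of served users and a set $\eta$ of feedback users. It transmits

$$
\mathbf x=\sum_{k\in\kappa}\mathbf p_kX_k ,
$$

where $X_k$ is the channel-coded packet for user $k$, and the precoders $\mathbf p_k$ depend on the channels only through $(\mathbf h_j)_{j\in\eta}$.

Let $\tau_k$ be the set of users that cache $X_k$. Then $\lambda_k\triangleq\kappa\setminus\tau_k$ is the set of served users that lack it, and $k\in\lambda_k$. Users subtract the packets they have cached, so the decoding conditions are, for every $k\in\kappa$,

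$$
\mathbf h_k^\dagger\mathbf p_k\neq0,\qquad \mathbf h_j^\dagger\mathbf p_k=0\quad\text{for all } j\in\lambda_k\setminus\{k\}. \tag{2}
$$

If the worst demand takes $F\mathcal T$ blocks, the delivery time is $\mathcal T$ and the DoF is $\mathcal D=(K-t)/\mathcal T$.

**Definition 1 (Feedback cost).** A scheme has *feedback cost* $C$ if $|\eta|\le C$ in every block. It has *strict feedback cost* $C$ if, in addition, every block uses at most $C$ distinct precoders.

Definition 1 of [6] counts both feedback users and communicated precoders, while the converse in [6] constrains only the former. We treat both conventions.

**Definition 2 (Pattern).** The *pattern* of a block is the data $(\kappa,\eta,(\tau_k)_{k\in\kappa})$, where $k\notin\tau_k$ and $|\eta|\le C$. It is *feasible* if precoders satisfying (2) exist. Its *size* and *weight* are

$$
m=|\kappa|,\qquad w=\sum_{k\in\kappa}\frac1{K-|\tau_k|}.
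$$

*Structure of the paper.* Section III states the results. Sections IV and VI prove Theorem 1, Section V treats several transmitters, and the Appendix proves Theorem 2.

## III. Main Results and an Example

As in [6], we take $C\ge1$ and set aside the trivial bound $\mathcal D\le K$. Thus we assume $t+\ell\le K$. Otherwise, our scheme with $K-t$ in place of $\ell$ attains DoF $K$.

**Theorem 1.** *The DoF $t+\min(L,C)$ is achievable with strict feedback cost $C$. No scheme with feedback cost $C$ exceeds it if any one of the following holds:*

- *(i) $C\ge L$;*
- *(ii) every packet has to be nulled at fewer than $C$ users;*
- *(iii) within each block, all packets are cached by equally many users.*

*Proof.* See Section IV for achievability and Section VI for the converse. ∎

Case (i) places no restriction on the scheme. Case (ii) includes all schemes that precode with the inverse of a $C\times C$ channel matrix. Case (iii) includes all schemes that use the placement of [1].

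**Theorem 2.** *Let $C<L$ and $t+C<K$.*

*(a) The optimal DoF with feedback cost $C$ is $t+C+\theta$, where*

$$
\theta=\frac{t(K-t-1)}{t(K-t-1)+C(K-t+1)} . \tag{3}
$$

*(b) If $C\ge2$ and $(t-2)(K-t-1)>4$, then a DoF larger than $t+C$ is achievable even with strict feedback cost $C$.*

*Proof.* See the Appendix. ∎

Since $\theta>0$ whenever $t>0$, statement (1) fails under both conventions. Since $\theta<1$, we also obtain the following.

**Corollary 1.** *Under either convention, the integer part of the optimal DoF is $t+\min(L,C)$. In particular, if $L+t\le K$, the DoF $L+t$ is achievable exactly when $C\ge L$.*

Now consider $K_T$ transmitters with $L_T$ antennas each. Each stores a fraction $t_T/K_T$ of the library, with $t_T\in[K_T]$, and can send only what it stores.

**Theorem 3.** *With $L\triangleq L_Tt_T$, the achievability statements of Theorems 1 and 2 hold in this network. Their upper bounds hold if no packet is stored at more than $t_T$ transmitters. This hypothesis cannot be omitted, even for $C\ge L$.*

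*Proof.* See Section V. ∎

### Intuition and an example

A packet intended for a feedback user can be nulled only at the other $C-1$ feedback users. When $C<L$, a packet intended for anyone else can be nulled at all $C$, so it needs one cached copy fewer. The memory saved can be spent on larger blocks.

**Example 1.** Let $K=3$, $L=2$, $t=1$ and $C=1$, for which (1) gives DoF 2. Split each file into 27 packets: 6 cached nowhere, 5 cached at each single user, and 2 cached at each pair of users. Each user stores $5+2+2=9$ packets of each file, so $\gamma=1/3$.

In every block one user $j$ gives feedback. Let $\mathbf h_j^\perp$ be orthogonal to its channel, let $\mathbf e=(1,0)^T$, and let $i,i'$ be the other two users.

- For each ordered pair $(i,j)$, send three blocks $\mathbf eX_j+\mathbf h_j^\perp X_i$. Here $X_j$ is cached only at $i$, and $X_i$ is cached nowhere.
- For each $j$, send two blocks $\mathbf eX_j+\mathbf h_j^\perp(X_i+X_{i'})$. Here $X_j$ is cached at both $i$ and $i'$, $X_i$ only at $i'$, and $X_{i'}$ only at $i$.

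User $j$ hears only $X_j$, and every other served user has cached all of its interference. Each user receives its 6 uncached packets, the $3+2=5$ packets held only by each of the others, and the 2 packets held by both. Delivery takes $18+6=24$ blocks, so

$$
\mathcal T=\frac{24}{27},\qquad \mathcal D=\frac94>2 .
$$

Only one precoder per block depends on the channel.

**Remark 1.** These blocks are feasible in the sense of [6, Definition 6]. The gap is in [6, Section VI-C], which charges $1/(v+\ell)$ of a block to each packet cached by $v$ users. That step relies on [6, Corollary 2], which covers only blocks whose packets share the same $v$. In the two-user blocks above, the charges add up to $1+\frac12>1$.

## IV. Description of the Scheme

### A. Precoder design

**Lemma 1.** *A pattern is feasible if and only if, for every $k\in\kappa$,*

$$
|\lambda_k|\le L\qquad\text{and}\qquad \lambda_k\setminus\{k\}\subseteq\eta . \tag{4}
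$$

*Proof.* Any $L$ or fewer channel vectors are linearly independent. Also, a nonzero vector computed from $(\mathbf h_j)_{j\in\eta}$ is not orthogonal to the channel of any user outside $\eta$. These two facts show that (2) implies (4).

Conversely, under (4), the channels to be nulled are known and their span does not contain $\mathbf h_k$. If $k\in\eta$, take $\mathbf p_k$ along the projection of $\mathbf h_k$ onto their orthogonal complement. If $k\notin\eta$, take any unit vector in that complement. ∎

### B. Placement and delivery

We choose the transmissions first, and then cut the files to fit them.

**Lemma 2.** *Suppose that a finite list of nonempty feasible patterns, with repetitions allowed, has mean size $\bar m$ and mean weight $\bar w$ satisfying $\bar m=(K-t)\bar w$. Then DoF $\bar m$ is achievable using only relabelled copies of these patterns.*

*Proof.* Schedule one block for each listed pattern and each permutation of the users. Let $B$ be the total number of blocks. By symmetry, the number of blocks that serve a given user $k\notin\tau$ with $\tau_k=\tau$ depends only on $|\tau|$. Call it $r_{|\tau|}$.

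For each $\tau\subsetneq[K]$, let every file contain $r_{|\tau|}$ packets cached exactly at $\tau$. Whenever a block serves $k$ with $\tau_k=\tau$, send a new one of these packets from the file requested by $k$. Every user then receives exactly what it lacks.

Each $\tau$ excludes $K-|\tau|$ users, so the total weight is

$$
B\bar w=\sum_{\tau\subsetneq[K]} r_{|\tau|}=F .
$$

The users together lack $B\bar m=(K-t)F$ requested packets. By symmetry, each lacks $(1-\gamma)F$ packets of every file, so the cache constraint is met. Finally, $\mathcal T=B/F=1/\bar w$, which gives $\mathcal D=\bar m$. ∎

### C. Achieving DoF $t+\ell$

Take the single pattern

$$
Q_t:\qquad \kappa=[t+\ell],\qquad \eta=\kappa\setminus[t],\qquad
\tau_k=\begin{cases}[t+1]\setminus\{k\},&k\le t,\\ [t],&k>t.\end{cases} \tag{5}
$$

For $k>t$ we have $\lambda_k=\eta$, and for $k\le t$ we have $\lambda_k=\{k\}\cup(\eta\setminus\{t+1\})$. Hence (4) holds. The packets of users $1,\dots,t$ need the same nulls as that of user $t+1$, and these users lie outside $\eta$. They can therefore reuse $\mathbf p_{t+1}$, so $\ell$ precoders suffice.

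The pattern has size $t+\ell$ and weight $(t+\ell)/(K-t)$. Lemma 2 gives DoF $t+\ell$, which proves the achievability part of Theorem 1. ∎

## V. Extension to Several Transmitters

We prove Theorem 3. Split each file into $K_T$ equal parts, and store part $j$ at transmitters $j,\dots,j+t_T-1$, modulo $K_T$. This meets the transmitter cache constraint. Each part is then held by $L$ cooperating antennas, so we can run the single-transmitter scheme on each part in turn.

If no packet is stored at more than $t_T$ transmitters, each precoder uses at most $L$ antennas, and (4) remains necessary. The converses below use no other fact about the channel.

To see that a hypothesis is needed, take $K=6$, $K_T=5$, $L_T=1$, $C=5$ and $(t_T,t)=(3,2)$. Treat half of each file with cache parameters $(5,1)$, and the other half with $(1,3)$. Both cache constraints are met, and

$$
\mathcal T=\frac12\cdot\frac56+\frac12\cdot\frac34=\frac{19}{24},\qquad \mathcal D=\frac{96}{19}>5=t+\min(L,C).
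$$

Thus [6, Theorem 2] also needs a restriction. ∎

## VI. Converse

### A. Reduction to one block

**Lemma 3.** *Let $f$ be convex and nondecreasing on $[0,K]$, with $f(0)=0$. If every block of size $m$ in a scheme has weight at least $f(m)$, then the DoF of the scheme satisfies*

$$
(K-t)\,f(\mathcal D)\le \mathcal D .
$$

*Proof.* For each $n\in[N]$, run the scheme on the demand in which user $k$ requests file $k+n$ modulo $N$. Pad each run with empty blocks to length $F\mathcal T$, giving $NF\mathcal T$ blocks in all.

Every user requests every file once. A packet lacked by $a\ge1$ users is therefore delivered $a$ times, with weight $1/a$ each time. So the total weight is at most $NF$. Each user lacks at least $(1-\gamma)NF$ packets, so the total size is at least $(K-t)NF$.

The means over all blocks thus satisfy $\bar w\le1/\mathcal T$ and $\bar m\ge\mathcal D$. By Jensen's inequality,

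$$
f(\mathcal D)\le f(\bar m)\le\bar w\le\frac1{\mathcal T}=\frac{\mathcal D}{K-t}. \qquad ∎
$$

### B. Bounding the weight of a block

In a block of size $m$, the packet $X_k$ is cached by $m-|\lambda_k|$ served users, so

$$
|\tau_k|\ge m-|\lambda_k| . \tag{6}
$$

Each hypothesis of Theorem 1 gives $|\tau_k|\ge m-\ell$ for all $k\in\kappa$:

- Under (i) or (ii), Lemma 1 gives $|\lambda_k|\le\ell$ for every $k$.
- Under (iii), one user with $|\lambda_k|\le\ell$ is enough. By Lemma 1, any served user $k\in\eta$ qualifies, since $\lambda_k\subseteq\eta$. If there is none, then $\lambda_k=\{k\}$ for every $k$.

Every block of size $m$ therefore has weight at least $m/(K+\ell-m)$, which is convex and increasing on $[0,K]$. Lemma 3 gives $K-t\le K+\ell-\mathcal D$, that is,

$$
\mathcal D\le t+\ell .
$$

This completes the proof of Theorem 1. ∎

## VII. Conclusion

The size and weight of a block determine the one-shot linear DoF. They show that $L+t$ is optimal and needs feedback from exactly $L$ users per block. With $C<L$ feedback users, unequal replication of packets improves on $t+C$ by the fraction (3). We have not determined the exact fractional gain under strict feedback cost, nor the optimum for unrestricted placement at several transmitters.

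## Appendix: Proof of Theorem 2

Here $\ell=C<L$ and $K-t-1\ge C\ge1$. Define $f(m)=m/K$ for $0\le m\le C$, and

$$
f(C+s)=\frac{C}{K-s}+\frac{s}{K-s+1},\qquad s=0,1,\dots,K-C,
$$

with linear interpolation between integers. The slope on $[C+s,C+s+1]$ is

$$
\frac{C}{(K-s)(K-s-1)}+\frac{K+1}{(K-s+1)(K-s)} ,
$$

which exceeds $1/K$ and increases with $s$. So $f$ is convex and increasing.

The convex function $g(x)\triangleq(K-t)f(x)-x$ satisfies

$$
g(t+C)=-\frac{t}{K-t+1}\le0,\qquad g(t+C+1)=\frac{C}{K-t-1}>0 . \tag{7}
$$

It is linear between these two points. Hence it vanishes at $t+C+\theta$, with $\theta$ as in (3), and is positive to the right of that point.

### A. Converse for part (a)

We claim that a block of size $m$ has weight at least $f(m)$. Each packet contributes at least $1/K$, which settles $m\le C$.

Let $m=C+s$. By Lemma 1, $|\lambda_k|\le C+1$, with equality only if $k\notin\eta$ and $\eta$ consists of $C$ served users. Thus at least $C$ served users have $|\lambda_k|\le C$. By (6), their packets contribute at least $1/(K-s)$ each, and all others at least $1/(K-s+1)$ each. This proves the claim.

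Lemma 3 now gives $g(\mathcal D)\le0$, so $\mathcal D\le t+C+\theta$.

### B. Achievability for part (a)

For $s\in\{t,t+1\}$, consider the pattern

$$
P_s:\qquad \kappa=[s+C],\qquad \eta=\kappa\setminus[s],\qquad \tau_k=[s]\setminus\{k\}.
$$

The set $\lambda_k=\eta\cup\{k\}$ has at most $C+1\le L$ elements, so $P_s$ is feasible. Its size is $C+s$ and its weight is $f(C+s)$.

List $P_t$ and $P_{t+1}$ in the rational proportions $1-\theta$ and $\theta$. The mean size is $\bar m=t+C+\theta$, and the mean weight is $f(\bar m)=\bar m/(K-t)$. Lemma 2 gives DoF $t+C+\theta$.

### C. Proof of part (b)

Call $(K-t)w-m$ the *surplus* of a pattern. Lemma 2 applies to any list with total surplus zero.

In $P_t$, users $1,\dots,t$ can share one precoder, nulled at all of $\eta$. Form $P'_t$ by adding $t+2$ to $\tau_{t+1}$ and $t+1$ to $\tau_{t+2}$. These two users can now share the sum of their former precoders, which reaches both of them and is nulled at the rest of $\eta$. So $P'_t$ uses $1+1+(C-2)=C$ precoders.

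The pattern $P'_t$ has size $t+C$. Two of its packet weights have risen from $1/(K-t)$ to $1/(K-t-1)$, so by (7) its surplus is

$$
-\frac{t}{K-t+1}+\frac{2}{K-t-1}.
$$

This is negative exactly when $(t-2)(K-t-1)>4$.

The pattern $Q_{t+1}$ of (5) also uses $C$ precoders. It has size $t+C+1$ and positive surplus $(t+C+1)/(K-t-1)$. Some list containing both patterns therefore has total surplus zero, and its mean size exceeds $t+C$. Lemma 2 completes the proof. ∎

**Example 2.** For $K=8$, $L=3$, $t=5$ and $C=2$, the two surpluses are $-1/4$ and $4$. Sixteen copies of $P'_5$ and one of $Q_6$ give DoF $120/17>7$, with two feedback users and two precoders in every block.
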